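\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\e}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1:}\ }{\hfill$\square$\par\medskip}
\title{Gradient Estimates for the Insulated Conductivity Problem with Multiple Inclusions of Arbitrary Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We consider the insulated conductivity problem in a bounded domain of $\mathbb R^n$ with $m$ inclusions at mutual distance at least $\e$, with no restriction on their sizes. For $n\ge3$ we prove that the optimal blow-up rate for two inclusions remains valid, with a constant $C^m$, and that exponential growth in $m$ is necessary. For $n=2$ the rate itself depends on $m$: the largest possible gradient is $\e^{-1+\frac1{2(m-1)}}/\min\{m,|\ln\e|\}$, up to constants independent of both $m$ and $\e$.
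\end{abstract}

\section{Introduction}

This paper concerns the electric field in a conductor containing several closely spaced insulators. For $m$ strictly convex inclusions at mutual distance at least $\e$, Bao, Li and Yin \cite[Theorem 1.2, Corollary 1.2]{BLY} proved that the gradient of the potential is $O(\e^{-1/2})$ in every dimension. For $n=2$ this rate is attained by two disks \cite{AKLLL,AKL}. For $n\ge3$, after work of Yun \cite{Y}, Li and Yang \cite{LY} and Weinkove \cite{W}, Dong, Li and Yang \cite{DLY1} showed that the optimal rate for two balls is $\e^{(\alpha_n-1)/2}$, where
$$\alpha_n=\frac{-(n-1)+\sqrt{(n-1)^2+4(n-2)}}2\in(0,1).$$
In \cite{DLY2} they expressed the exponent for two general strictly convex inclusions through an eigenvalue on $\mathbb S^{n-2}$. Li and Zhao \cite{LZ} obtained the endpoint of that estimate for the Laplacian. A recent survey is \cite{DY}.

The constants in the estimates of \cite{BLY,DLY1,DLY2,LZ} depend on a lower bound for the sizes of the inclusions. Such a bound ensures that each narrow region is bordered by only two inclusions, and it also bounds $m$. In a composite with particles of many sizes, small particles sit in the gaps between large ones and amplify a field that is already large. Lim and Yun \cite{LiY} showed that one small stiff fiber between two large ones changes the stress considerably, and cascades of spheres of decreasing size were proposed in \cite{LSB} as a way to concentrate optical fields.

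We remove the restriction on the sizes and find the worst blow-up rate for every $n$ and $m$. For $n\ge3$ the rate for two inclusions survives. For $n=2$ it does not: the rates for $m=2,3,4,\dots$ are $\e^{-1/2},\e^{-3/4},\e^{-5/6},\dots$. The reason is that a small cluster can block a narrow gap in the plane, while in higher dimensions the current passes around it.

\section{The setting and the main results}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^{2,\gamma}$ boundary, $0<\gamma<1$. Let $D_1,\dots,D_m$, $m\ge2$, be subdomains with diameters $r_1\ge r_2\ge\dots\ge r_m$, such that $\tO:=\Omega\setminus\bigcup_i\overline{D_i}$ is connected and
\begin{equation}\label{H1}
\dist(D_i,D_j)\ge\e\quad(i\ne j),\qquad \dist(D_i,\partial\Omega)\ge r_0,\qquad \operatorname{diam}\Omega\le1/r_0,
\end{equation}
where $0<\e\le\frac12$. We control the shapes of the inclusions but not their sizes. Namely, we assume that for each $p\in\partial D_i$, in suitable orthonormal coordinates $y=(y',y_n)$ centered at $p$, the set $D_i$ coincides in $B(p,r_i/K)$ with $\{y_n>f(y')\}$, where
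\begin{equation}\label{H2}
f(0')=0,\quad\nabla f(0')=0,\quad r_i\|D^2f\|_{L^\infty}+r_i^{1+\gamma}[D^2f]_{C^\gamma}\le K .
\end{equation}
Convexity is optional. We speak of the \emph{convex case} when
\begin{equation}\label{H3}
\text{each $D_i$ is convex, with principal curvatures at least }1/(Kr_i).
\end{equation}
Balls of arbitrary radii satisfy (\ref{H2}) and (\ref{H3}) with a fixed $K$.

Let $A=(A^{kl})$ be a symmetric matrix function with $A\ge\lambda\,\mathrm{Id}$, $\lambda>0$, and $\|A\|_{C^\gamma(\mathbb R^n)}\le\Lambda$. For $\varphi\in C^{1,\gamma}(\partial\Omega)$, the insulated conductivity problem is
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\operatorname{div}(A\nabla u)=0&&\text{in }\tO,\\
&A\nabla u\cdot\nu=0&&\text{on }\partial D_i\ (1\le i\le m),\\
&u=\varphi&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
A constant is \emph{universal} if it depends only on $n,\gamma,r_0,K,\lambda,\Lambda$ and $\|\partial\Omega\|_{C^{2,\gamma}}$. The letters $C,c$ denote positive universal constants. They never depend on $m$, $\e$ or the $r_i$.

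For $n\ge3$ we define an exponent $\alpha$. If (\ref{H3}) is not assumed, we put $\alpha=0$. In the convex case we use the eigenvalue problem of \cite{DLY2}. Given $i\ne j$, take the $x_n$-axis along the shortest segment between $D_i$ and $D_j$. Let $Q$ be the sum of the second fundamental forms at its two ends, and let $\bar A=(A^{kl}-A^{kn}A^{ln}/A^{nn})_{k,l<n}$, evaluated at its midpoint. Put $a(\xi)=\xi\cdot\bar A^{1/2}Q\bar A^{1/2}\xi$, and let $\mu_{ij}$ be the first nonzero eigenvalue of
\begin{equation}\label{eig}
-\operatorname{div}_{\mathbb S^{n-2}}(a\nabla\phi)=\mu a\phi\quad\text{on }\mathbb S^{n-2}.
\end{equation}
Define $\alpha_{ij}>0$ by $\alpha_{ij}(\alpha_{ij}+n-1)=\mu_{ij}$. Since $\max a\le C\min a$, we have $\mu_{ij}\ge c$. Since $a$ is even, testing with the coordinate functions gives $\mu_{ij}\le n-2$. Thus $c\le\alpha_{ij}\le\alpha_n$. We set
$$\alpha=\min\{\alpha_{ij}:\ i\neq j,\ \dist(D_i,D_j)\le\min(r_i,r_j)\},$$
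with $\alpha=\alpha_n$ if there is no such pair. For balls and $A=\mathrm{Id}$ we have $\alpha=\alpha_n$.

Let $d(x)\ge\e/2$ be the distance from $x$ to the second nearest inclusion, and let $R=r_0/2$.

\begin{thm}\label{T1}
Let $n\ge3$, assume (\ref{H1}) and (\ref{H2}), and let $x\in\tO$ with $\dist(x,\partial\Omega)>R$. If $u$ is a bounded weak solution of the first two lines of (\ref{eq}) in $\tO\cap B(x,R)$, then
\begin{equation}\label{main}
|\nabla u(x)|\le C^m\Big(1+\frac{r_2}{d(x)}\Big)^{\frac{1-\alpha}2}\osc_{\tO\cap B(x,R)}u .
\end{equation}
\end{thm}

\begin{cor}\label{C1}
Let $n\ge3$ and assume (\ref{H1}) and (\ref{H2}). The solution of (\ref{eq}) satisfies
$$\|\nabla u\|_{L^\infty(\tO)}\le\min\big\{C^m\e^{\frac{\alpha-1}2},\ C\e^{-1}\big\}\|\varphi\|_{C^{1,\gamma}(\partial\Omega)} .$$
\end{cor}

\begin{rem}
Between two strictly convex inclusions of unit size at distance $\e$, $d(x)$ is comparable to $\e+|x'|^2$. So (\ref{main}) with $\alpha=0$ is the bound of \cite{BLY}, now without convexity and without a restriction on the sizes. In the convex case it is the optimal bound of \cite{DLY1,LZ}, now for any number of inclusions of any sizes and for H\"older coefficients.
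\end{rem}

\begin{thm}\label{T2}
Let $n=2$ and assume (\ref{H1}) and (\ref{H2}). The solution of (\ref{eq}) satisfies
$$\|\nabla u\|_{L^\infty(\tO)}\le C\,\frac{\e^{-1+\frac1{2(m-1)}}}{\min\{m,|\ln\e|\}}\,\|\varphi\|_{C^{1,\gamma}(\partial\Omega)} .$$
\end{thm}

These estimates are optimal already for balls. Take $\Omega=B(0,5)$, $A=\mathrm{Id}$ and $\varphi=x_1$. Let $\mathcal M_n(m,\e)$ be the supremum of $\|\nabla u\|_{L^\infty(\tO)}$ over all families of at least two and at most $m$ balls in $B(0,4)$ with mutual distances at least $\e$.

\begin{thm}\label{T3}
Let $m\ge2$ and $0<\e\le\frac12$. With constants depending only on $n$,
\begin{equation}\label{sharp2}
c\,\frac{\e^{-1+\frac1{2(m-1)}}}{\min\{m,|\ln\e|\}}\le\mathcal M_2(m,\e)\le C\,\frac{\e^{-1+\frac1{2(m-1)}}}{\min\{m,|\ln\e|\}},
\end{equation}
and for $n\ge3$,
\begin{gather}
c\,e^{c\min\{m,|\ln\e|\}}\,\e^{\frac{\alpha_n-1}2}\le\mathcal M_n(m,\e)\le C\,e^{C\min\{m,|\ln\e|\}}\,\e^{\frac{\alpha_n-1}2},\label{sharp3}\\
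c\,\e^{-1}\le\sup_m\mathcal M_n(m,\e)\le C\e^{-1}.\label{sharp4}
\end{gather}
\end{thm}

\begin{rem}
For $n\ge3$ and $m=m(\e)$, it follows that $\mathcal M_n=\e^{(\alpha_n-1)/2+o(1)}$ if and only if $m=o(|\ln\e|)$. We do not determine the best base of the exponential in (\ref{sharp3}).
\end{rem}

Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 2, Theorem \ref{T2} in Section 3, and Theorem \ref{T3} in Section 4. The Appendix contains an elementary packing lemma.

\section{The problem in dimensions three and higher}

Fix $x\in\tO$ with $\dist(x,\partial\Omega)>R$, and write
$$B_t=B(x,t),\qquad\omega(t)=\osc_{\tO\cap B_t}u,\qquad d_i=\dist(x,D_i),$$
$$h_{ij}=\max(d_i,d_j),\qquad r_{ij}=\min(r_i,r_j),\qquad d=d(x)=\min_{i\ne j}h_{ij}.$$
We follow the decay of $\omega(t)$ as $t$ decreases. For use in Section 3, we allow $n=2$ unless the contrary is stated. A \emph{solution} always has zero conormal derivative on the inclusions that are present.

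\subsection{A decomposition of the scales}

\begin{lem}\label{geo}
There is a universal $M\ge2+2/r_0^2$ with the following properties.
\begin{enumerate}
\item[(1)] For each $t>0$, at most two indices satisfy $Md_i<t<r_i/M$.
\item[(2)] Suppose that $h=h_{ij}$ and $r=r_{ij}$ satisfy $M^2h\le r$. Then, in suitable orthonormal coordinates centered at $x$, $\partial D_i$ and $\partial D_j$ contain graphs $y_n=f(y')$ and $y_n=g(y')$ over $|y'|<r/M$, and the complement of $\overline{D_i\cup D_j}$ coincides in $B_{r/M}$ with $\{g<y_n<f\}$. Moreover,
\begin{gather*}
g(0')<0<f(0'),\qquad h\le f(0')-g(0')\le3h,\\
|\nabla f(0')|+|\nabla g(0')|\le C\sqrt{h/r},\qquad|D^2f|+|D^2g|\le C/r.
\end{gather*}
\end{enumerate}
\end{lem}

\begin{pf}
Let $x+d_i\nu_i$, $|\nu_i|=1$, be a point of $\partial D_i$ nearest to $x$. Then $\nu_i$ is the inner normal there. Suppose that $d_i,d_j\le h$ and $r_i,r_j\ge r$, and put $\rho=r/(2K)$. By (\ref{H2}), $D_i$ contains the ball of radius $\rho$ centered at $x+(d_i+\rho)\nu_i$, and similarly for $D_j$. These balls are disjoint, so $\rho|\nu_i-\nu_j|\ge2\rho-2h$. Hence
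$$|\nu_i+\nu_j|^2\le16Kh/r .$$
Three unit vectors cannot be pairwise almost opposite, which proves (1) for large $M$. For (2), take $\nu_i$ as the $y_n$-direction. The normal $\nu_j$ differs from $-\nu_i$ by at most $C\sqrt{h/r}$, and the assertions follow from (\ref{H2}) at the two nearest points.
\end{pf}

The \emph{logarithmic length} of an interval $(s,S)$ is $\ln(S/s)$. For $i<j$ let
$$J_{ij}=(Mh_{ij},\,r_{ij}/M),$$
and let $L_{ij}$ be its logarithmic length, with $L_{ij}=0$ if $J_{ij}$ is empty. By Lemma \ref{geo}(1),
\begin{equation}\label{disj}
\text{the $J_{ij}$ are disjoint subsets of }(d,\min\{r_2,R\}).
\end{equation}
At most $m-1$ of them are nonempty, because their right endpoints are distinct and lie among $r_2/M,\dots,r_m/M$.

We call the numbers $d_i$ and $d_i+r_i$ \emph{break points}. An interval $(s,S)$ with $0<s<S\le R$ is \emph{free} if it contains no break point. In that case each $D_i$ is contained in $\overline{B_s}$, or is disjoint from $B_S$, or \emph{crosses} the interval, by which we mean that $d_i\le s$ and $d_i+r_i\ge S$.

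If $S/s>2M^2$, a crossing inclusion has $r_i\ge S/2$, so at most two inclusions cross. If $D_i$ and $D_j$ both do, then
\begin{equation}\label{inJ}
(Ms,\,S/(2M))\subset J_{ij}.
\end{equation}
A free interval is called \emph{wide} if at most one inclusion crosses it. If exactly two inclusions $D_i,D_j$ cross it, it is called \emph{flat} when $S\le\sqrt{h_{ij}r_{ij}}$, and a \emph{cusp} interval when $s\ge\sqrt{h_{ij}r_{ij}}$.

The main point is that the decay over a free interval does not depend on what lies inside $B_s$.

\begin{prop}\label{P}
We have $\omega(s)\le C(s/S)^\kappa\,\omega(S)$, where
\begin{itemize}
\item $\kappa=1$ if $(s,S)$ is wide and $n\ge2$, or flat and $n\ge3$;
\item $\kappa=\alpha$ if $(s,S)$ is a cusp interval and $n\ge3$.
\end{itemize}
\end{prop}

The proof needs three lemmas. The first removes a cluster of inclusions. Estimates for small inhomogeneities that are uniform in their contents are familiar in other settings; see for instance \cite{NV}. We write $w_\Sigma$ for the mean of $w$ over $\Sigma$.

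\begin{lem}\label{screen}
Let $U\subset V$ be bounded Lipschitz open sets and let $\Gamma$ be a relatively open part of $\partial V$. Let $\zeta:V\to[0,1]$ be Lipschitz, equal to $0$ near $\overline{V\setminus U}$ and to $1$ near $\Gamma$. Assume that $\nabla\zeta=0$ a.e.\ outside an open set $\Sigma\subset U$, and that
$$\|\nabla\zeta\|_{L^\infty}\|w-w_\Sigma\|_{L^2(\Sigma)}\le C\|\nabla w\|_{L^2(\Sigma)}\quad\text{for all }w\in H^1(\Sigma).$$
Let $u\in H^1(U)$ and $u^0\in H^1(V)$ solve $\operatorname{div}(A\nabla\cdot)=0$, agree on $\Gamma$, and have zero conormal derivative on the rest of $\partial U$ and $\partial V$ respectively. Then
$$\|\nabla(u-u^0)\|_{L^2(U)}\le C\|\nabla u^0\|_{L^2(\{\zeta<1\})}.$$
\end{lem}

\begin{pf}
The function $w=u-u^0$ is a test function for $u$. The function $w_\Sigma+\zeta(w-w_\Sigma)\in H^1(V)$ is a test function for $u^0$, and its gradient vanishes outside $U$. Therefore
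$$\int_UA\nabla w\cdot\nabla w=-\int_UA\nabla u^0\cdot\nabla w=-\int_UA\nabla u^0\cdot\nabla\big((1-\zeta)(w-w_\Sigma)\big).$$
The right side is at most $C\|\nabla u^0\|_{L^2(\{\zeta<1\})}\|\nabla w\|_{L^2(U)}$.
\end{pf}

The second lemma gives the exponent of \cite{DLY2,LZ} between any two scales, which is the form we need. Its proof combines a differential inequality for the energy, in the manner of Piccinini and Spagnolo \cite{PS}, with the classical comparison with a homogeneous extension.

\begin{lem}\label{cusp}
Let $n\ge3$ and $\delta>0$. Let $a$ be a quadratic form with $c\le a\le C$ on $\mathbb S^{n-2}$, let $\mu$ be the first nonzero eigenvalue of (\ref{eig}), and define $\beta>0$ by $\beta(\beta+n-1)=\mu$. Suppose that $|A(y)-\mathrm{Id}|\le C|y|^\gamma$, and that $f,g\in C^2$ and $H=f-g>0$ satisfy, for $|y'|<T$,
\begin{equation}\label{fg}
\begin{gathered}
|f|+|g|+|\nabla f|+|\nabla g|\le C(\delta+|y'|),\\
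H\ge c|y'|^2,\qquad|H-a(y')|\le C(\delta+|y'|^{2+\gamma}).
\end{gathered}
\end{equation}
Put $G(t)=\{|y'|<t,\ g<y_n<f\}$. Let $v$ be a solution in $G(T)$, with zero conormal derivative on the two graphs, and let $E(t)=\int_{G(t)}A\nabla v\cdot\nabla v$. Then, for a universal $C_*$,
$$E(t)\le C(t/t')^{n-1+2\beta}E(t')\qquad\text{if }C_*\sqrt\delta\le t\le t'<T\le1/C_*.$$
\end{lem}

\begin{pf}
Recall that $c\le\beta<1$. Put $\vartheta=n-1+2\beta$ and $\eta=\eta(t)=t^\gamma+\delta/t^2$, which is small when $C_*$ is large. Write $y'=\rho\xi$ with $\xi\in\mathbb S^{n-2}$, and $y_n=g+\tau H$ with $0<\tau<1$. If $w(y',\tau)$ denotes a function $v$ in these coordinates, then in $G(t)$,
\begin{equation}\label{dens}
A\nabla v\cdot\nabla v\,dy=(1+O(\eta))\big(H|\nabla_{y'}w|^2+H^{-1}w_\tau^2\big)\,dy'd\tau .
\end{equation}
Let $\langle F\rangle=\int_{\mathbb S^{n-2}}\int_0^1F\,a(\xi)\,d\tau d\xi$. For a.e.\ $t$, put $\phi(\xi,\tau)=w(t\xi,\tau)-c_t$, with $c_t$ chosen so that $\langle\phi\rangle=0$. Split $\phi=\bar\phi+\tilde\phi$, where $\bar\phi=\int_0^1\phi\,d\tau$, and define
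$$P_1=\langle|\nabla_\xi\bar\phi|^2\rangle,\quad P_2=\langle|\nabla_\xi\tilde\phi|^2\rangle,\quad P_3=\Big\langle\frac{\phi_\tau^2}{t^2a^2}\Big\rangle,\quad N=\langle t^2w_\rho(t\xi,\tau)^2\rangle,$$
and $P=P_1+P_2+P_3$. Since $H=(1+O(\eta))t^2a(\xi)$ on $\rho=t$,
\begin{equation}\label{Ep}
tE'(t)=(1+O(\eta))\,t^{n-1}(P+N).
\end{equation}
We have $\langle\bar\phi^2\rangle\le P_1/\mu$ and $\langle\tilde\phi^2\rangle\le Ct^2P_3$. As $t$ is small, $\langle\phi^2\rangle\le P/\mu$.

We bound $E(t)$ in two ways. First, $E(t)$ is the integral of $(v-c_t)A\nabla v\cdot(\xi,0)$ over $\{\rho=t\}$, and $A\nabla v\cdot(\xi,0)=w_\rho+O(\eta|\nabla v|)$ there. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E1}
t^{1-n}E(t)\le\sqrt{PN/\mu}+C\eta(P+N).
\end{equation}

Second, $E(t)$ is at most the energy of $c_t+\sigma^\beta\bar\phi+\sigma^b\tilde\phi$, where $\sigma=\rho/t$ and $b\ge1$ is to be chosen. We use (\ref{dens}) and $c\,t^2\sigma^2\le H\le t^2a(\xi)(\sigma^2+C\eta)$. The cross terms between $\bar\phi$ and $\tilde\phi$ vanish on integration in $\tau$. Integration in $\sigma$, where $\int_0^1\sigma^{2\beta+n-4}d\sigma\le C$, gives
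$$t^{1-n}E(t)\le(1+C\eta)\frac{P_1+\beta^2\langle\bar\phi^2\rangle}{\vartheta}+\frac Cb\big(P_2+b^2\langle\tilde\phi^2\rangle+P_3\big),$$
with $C$ independent of $b$. Fix a universal $b$ with $C/b\le1/\vartheta$. Then
\begin{equation}\label{E2}
t^{1-n}E(t)\le\vartheta^{-1}(1+\beta^2/\mu)P+C\eta P .
\end{equation}

If $P=0$, then $E(t)=0$ by (\ref{E2}). Otherwise write $N=\beta_1^2P/\mu$ with $\beta_1\ge0$. If $\beta_1\ge\beta$, then $(1+\beta^2/\mu)P\le P+N$, and we use (\ref{E2}). If $\beta_1<\beta$, we use (\ref{E1}) together with
$$P+N-\vartheta\sqrt{PN/\mu}=\frac P\mu(\beta-\beta_1)(\beta+n-1-\beta_1)\ge0 .$$
In every case (\ref{Ep}) gives $\vartheta E\le(1+C\eta)\,tE'$. The integral of $\eta(t)/t$ over $(C_*\sqrt\delta,1/C_*)$ is bounded, so the lemma follows by integration.
\end{pf}

The third lemma describes the region that remains when only the crossing inclusions are kept. We denote the complement of their closures by $G$.

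\begin{lem}\label{model}
There are universal constants $C_0\ge1$ and $C_1\ge4C_0+M$ with the following property. Let $(s,S)$ and $\kappa$ be as in Proposition \ref{P}, with $\kappa>0$ and $S/s\ge8C_1^2$. Then there are Lipschitz domains $G(t)\subset G$, $C_1s\le t\le S/C_1$, which are the sublevel sets of a function with universally bounded gradient, such that the following holds. Here $\Gamma(t)=G\cap\partial G(t)$, $\Sigma(t)=G(4t)\setminus\overline{G(t)}$, and all radii are in the stated range.
\begin{enumerate}
\item[(a)] $G\cap B_{t/C_0}\subset G(t)\subset B_{C_0t}$ and $|G(8t)|\le C|\Sigma(t)|$.
\item[(b)] $\|w-w_{\Sigma(t)}\|_{L^2(\Sigma(t))}\le Ct\|\nabla w\|_{L^2(\Sigma(t))}$ for all $w\in H^1(\Sigma(t))$. If $w$ is a solution in $\Sigma(t)$, then
$$\big(\osc_{\Gamma(2t)}w\big)^2\le\frac{Ct^2}{|\Sigma(t)|}\int_{\Sigma(t)}|\nabla w|^2 .$$
\item[(c)] If $v$ is a solution in $G(T)$ and $t\le T$, then $\osc_{G(t)}v\le C(t/T)^\kappa\osc_{G(T)}v$.
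\end{enumerate}
\end{lem}

\begin{pf}
In each case $C_0$ is fixed first and $C_1$ is then taken large. In (c) we may assume $8t\le T$.

\emph{Wide intervals.} If no inclusion crosses, take $G(t)=B_t$. If $D_i$ crosses, flatten $\partial D_i$ around a point nearest to $x$ by means of (\ref{H2}), and let $G(t)$ be the preimage of the half ball of radius $t$. This is possible since $d_i\le s$ and $r_i\ge S/2$. Then (a) is clear. Part (b) follows from the Poincar\'e inequality and the local boundedness of solutions in an annulus or a half annulus. Part (c) follows from the interior or boundary Schauder estimate.

\emph{Flat intervals.} Use the coordinates of Lemma \ref{geo}(2), and put $H=f-g$ and $G(t)=\{|y'|<t,\ g<y_n<f\}$. We have $C_1h\le t\le\sqrt{hr}/C_1$. In this range $h/2\le H\le4h$, $|f|+|g|\le Ch$ and $|\nabla f|+|\nabla g|\le C\sqrt{h/r}$, which gives (a). The map
$$z=\big(y',\ h(y_n-g)/H\big)$$
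takes $G(t)$ onto $\{|z'|<t,\ 0<z_n<h\}$. This map and its inverse have first derivatives bounded by $C$ and second derivatives bounded by $C/\sqrt{hr}$.

For (b) we reflect evenly and repeatedly across the flat faces, as in \cite{BLY,LY}. A solution in $\Sigma(t)$ becomes a solution of a uniformly elliptic equation in $\{t<|z'|<4t\}\times\mathbb R$. Averages over a union of whole layers equal averages over one layer. The annulus $\{t<|z'|<4t\}$ is connected \emph{because $n\ge3$}. So (b) follows from the Poincar\'e inequality and the De Giorgi--Moser estimate \cite[Theorem 8.17]{GT} in a union of layers of total height comparable to $t$.

For (c) we use \cite[Lemma 3.1]{BLY}. It states that a solution $w$ in $\{|z'|<1,\ |z_n|<\delta\}$, $\delta\le1$, of an equation with symmetric, uniformly elliptic $C^\gamma$ coefficients, with zero conormal derivative on the flat faces, satisfies $|\nabla w|\le C\|w\|_{L^\infty}$ for $|z'|\le\frac12$, where $C$ is independent of $\delta$. Since $T\le\sqrt{hr}$, our coefficients have bounded $C^\gamma$ norm in the variable $z/T$. This gives (c).

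\emph{Cusp intervals.} Here (\ref{H3}) holds, since $\kappa>0$. Let $D_i,D_j$ cross, with $r_j\le r_i$, and scale so that $r_j=1$. Put $h=h_{ij}$ and $\delta=\dist(D_i,D_j)\le2h\le1$. Let $q_i,q_j$ be the ends of the shortest segment.

The point of $\overline{D_j}$ nearest to $x$ is within $2h$ of $D_i$, and hence within $2h$ of the tangent plane at $q_j$. By (\ref{H3}) and Blaschke's rolling theorem, $D_j$ lies in the ball of radius $K$ tangent to it at $q_j$. Therefore $|x-q_j|\le C\sqrt h\le Cs$.

Take orthonormal coordinates $X$ centered at the midpoint of the segment, with the $X_n$-axis along it. Evaluating $A$ at the midpoint, put
$$y'=\bar A^{-1/2}\Big(X'-\frac{X_n}{A^{nn}}(A^{kn})_{k<n}\Big),\qquad y_n=\frac{X_n}{\sqrt{A^{nn}}}.$$
In the variable $y$ the coefficient matrix is $\mathrm{Id}$ at the origin. The two boundaries are graphs $f>g$ with horizontal tangent planes at the images of $q_i,q_j$, which are within $C\delta$ of the origin. The Hessians of $f$ and $-g$ at these points add up to $\bar A^{1/2}Q\bar A^{1/2}/\sqrt{A^{nn}}$. By Taylor's formula and convexity, $H=f-g$ is comparable to $\delta+|y'|^2$, and (\ref{fg}) holds with a form $a$ for which $\beta=\alpha_{ij}\ge\alpha$.

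Let $G(t)$ be as in Lemma \ref{cusp}. Since $C_1\sqrt h\le t\le2/C_1$, that lemma applies. The inclusions in (a) hold, and $|G(t)|$ and $|\Sigma(t)|$ are comparable to $t^{n+1}$. The map $z=(y',t^2(y_n-g)/H)$ takes $\Sigma(t)$ onto $\{t<|z'|<4t\}\times(0,t^2)$, and it and its inverse have bounded derivatives. So (b) follows as in the flat case. Finally, the maximum principle, (b), Lemma \ref{cusp} and the Caccioppoli inequality give
\begin{align*}
\big(\osc_{G(2t)}v\big)^2\le Ct^{1-n}E(4t)&\le C(t/T)^{2\beta}\,T^{1-n}E(T/2)\\
&\le C(t/T)^{2\beta}\big(\osc_{G(T)}v\big)^2 .
\end{align*}
This proves (c).
\end{pf}

\begin{pf}[Proof of Proposition \ref{P}]
If $\kappa=0$ or $S/s<8C_1^2$, the monotonicity of $\omega$ suffices. Otherwise put $t=C_1s$ and $T=S/C_1\ge8t$. Let $V=G(T)$ and $U=V\cap\tO$. These sets differ only inside $\overline{B_s}$, and $G\cap B_{4s}\subset G(t)$.

Let $u^0$ be the solution in $V$ with $u^0=u$ on $\Gamma(T)$. By the maximum principle, $\osc_Vu^0\le\omega(S)$. Apply Lemma \ref{screen} with $\Sigma=\Sigma(t)$ and a cut-off that is $0$ in $G(t)$ and $1$ outside $G(4t)$. Together with the Caccioppoli inequality and (a), this gives
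$$\int_{\Sigma(t)}|\nabla u|^2\le C\int_{G(4t)}|\nabla u^0|^2\le\frac{C|\Sigma(t)|}{t^2}\big(\osc_{G(8t)}u^0\big)^2 .$$
Every component of $\tO\cap G(2t)$ reaches $\Gamma(2t)$, because $\tO$ is connected. By the maximum principle, (b) and (c),
$$\omega(s)\le\osc_{\Gamma(2t)}u\le C\osc_{G(8t)}u^0\le C(s/S)^\kappa\omega(S).$$
\end{pf}

\subsection{Proof of Theorem \ref{T1}}

Let $0<t\le R$ and $s_0=\min\{t,d_1,\dots,d_m\}$. The interior gradient estimate gives $|\nabla u(x)|\le C\omega(s_0)/s_0$. Divide $(s_0,t)$ at the break points, and at the numbers $\sqrt{h_{ij}r_{ij}}$ for which $J_{ij}\ne\emptyset$. This produces at most $3m$ free intervals $(s,S)$.

If $S/s\le2M^2$, or if the interval is wide or flat, then $\omega(s)/s\le C\omega(S)/S$. By (\ref{inJ}), every other interval is a cusp interval, and then
$$\frac{\omega(s)}s\le C\Big(\frac S{2Ms}\Big)^{1-\alpha}\frac{\omega(S)}S .$$
In that case $(s,S/(2M))\subset(\sqrt{h_{ij}r_{ij}},\,r_{ij}/M)$, and the latter interval has logarithmic length $L_{ij}/2$. Multiplying all these inequalities, we obtain
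\begin{equation}\label{prod}
|\nabla u(x)|\le C^m\,\frac{\omega(t)}t\,\exp\Big(\frac{1-\alpha}2\sum_{i<j,\ h_{ij}r_{ij}<t^2}L_{ij}\Big).
\end{equation}
By (\ref{disj}), the sum is at most $\ln(1+r_2/d)$. The choice $t=R$ proves Theorem \ref{T1}.\hfill$\square$

\medskip
There are at most two break points in $(0,d)$, and every free interval there is wide. So the same argument gives, for all $n\ge2$,
\begin{equation}\label{triv}
|\nabla u(x)|\le C\omega(t)/t\qquad\text{for }0<t\le\min\{d,R\}.
\end{equation}
For the solution of (\ref{eq}) we have $|u|\le\|\varphi\|_{L^\infty}$. Within distance $R$ of $\partial\Omega$, the interior and boundary Schauder estimates give $|\nabla u|\le C\|\varphi\|_{C^{1,\gamma}}$. Since $d\ge\e/2$, Corollary \ref{C1} follows from (\ref{main}) and (\ref{triv}).

\section{The problem in the plane}

Let $n=2$, let $u$ solve (\ref{eq}), and keep the notation of Section 2. Proposition \ref{P} is now available only for wide intervals. In the narrow regions we estimate the current instead of the potential.

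The field $F=A\nabla u$, extended by zero to the inclusions, is divergence free. So there is a Lipschitz function $v$ in $B_R$ with $\nabla v=(-F_2,F_1)$. Extend $u$ to a Lipschitz function in $\Omega$ in any way. With $\nabla u\wedge\nabla v=u_{x_1}v_{x_2}-u_{x_2}v_{x_1}$, we have $\nabla u\wedge\nabla v=F\cdot\nabla u\ge c|\nabla v|^2$. For any truncation $v_*$ of $v$, Stokes' formula gives
\begin{equation}\label{stokes}
c\int_{B_t}|\nabla v_*|^2\le\int_{B_t}\nabla u\wedge\nabla v_*=\int_{\partial B_t}(u-u(x))\,dv_* .
\end{equation}
In particular, a truncation that is constant on $\partial B_t$ is constant in $B_t$, so $v$ satisfies the maximum principle. Let $\ell(t)$ be the length of $\tO\cap\partial B_t$, and put
$$I(t)=\osc_{B_t}v,\qquad\mathcal R(s,S)=\int_s^S\frac{dt}{\ell(t)}\ \ge\ \frac1{2\pi}\ln\frac Ss .$$
The first lemma is a form of the length--area method \cite{A}.

\begin{lem}\label{res}
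For $0<s<S\le R$ we have $I(s)\le C\omega(S)/\mathcal R(s,S)$.
\end{lem}

\begin{pf}
Assume $I(s)>0$, and let $v_*$ be the truncation of $v$ to the interval $v(\overline{B_s})$. Let $E(t)=\int_{B_t}|\nabla v_*|^2$, and let $V(t)$ be the total variation of $v_*$ on $\partial B_t$. For a.e.\ $t\in(s,S)$, the maximum principle, the Cauchy--Schwarz inequality and (\ref{stokes}) give respectively
$$V\ge I(s),\qquad V^2\le\ell E',\qquad E\le C\omega(S)V .$$
Choose $t_0$ with $\mathcal R(s,t_0)=\mathcal R(t_0,S)=\frac12\mathcal R$, where $\mathcal R=\mathcal R(s,S)$. The first two inequalities give $E(t_0)\ge\frac12I(s)^2\mathcal R$. The last two give $-(1/E)'\ge c/(\omega(S)^2\ell)$, whence $1/E(t_0)\ge c\mathcal R/\omega(S)^2$. The product of these two bounds is the assertion.
\end{pf}

\begin{lem}\label{wide}
There is a universal $M_1>2M^2$ such that $\omega(2s)\le C(s/S)\,I(S/2)$ for every wide interval with $S/s\ge M_1$.
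\end{lem}

\begin{pf}
Put $t=S/C_2$ and $M_1=C_1C_2$, with $C_2\ge8C_1$ large. If $D_i$ crosses, then by (\ref{H2}) the set $D_i\cap B_{8C_0t}$ lies in a connected subset of $D_i\cap B_{S/2}$, so $v$ equals a constant $v_0$ there. If no inclusion crosses, put $v_0=v(x)$.

Let $\zeta$ be a cut-off equal to $1$ in $B_{4C_0t}$ and supported in $B_{8C_0t}$, with $|\nabla\zeta|\le C/t$. Then $(v-v_0)\nabla\zeta$ vanishes on all inclusions. Hence the identity $\int\nabla u\wedge\nabla(\zeta^2(v-v_0))=0$ gives
$$\int_{\tO}\zeta^2|\nabla u|^2\le C\int|v-v_0|^2|\nabla\zeta|^2\le CI(S/2)^2 .$$
Since $|\Sigma(t)|\ge ct^2$, Lemma \ref{model}(b) and the maximum principle yield $\omega(t/C_0)\le CI(S/2)$. Now apply Proposition \ref{P} to the wide interval $(2s,t/C_0)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T2}]
Near $\partial\Omega$, and at points with $d\ge R/4$, the gradient is at most $C\|\varphi\|_{C^{1,\gamma}}$, by the end of Section 2. So let $d<R/4$, and put $k=m-1$ and $L=\ln(R/d)>1$.

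One of the intervals $(dM_1^{-l-1},dM_1^{-l})$, $l=0,1,2$, is free and hence wide. By (\ref{triv}) and Lemma \ref{wide},
\begin{equation}\label{gI}
|\nabla u(x)|\le CI(d)/d .
\end{equation}

Put $L'=\sum_{i<j}L_{ij}$ and $L''=L-L'\ge0$. If $J_{ij}\ne\emptyset$, then Lemma \ref{geo}(2) gives $\ell(t)\le Ch_{ij}$ for $Mh_{ij}<t<\sqrt{h_{ij}r_{ij}}$. Hence $\int_{J_{ij}}dt/\ell\ge c(e^{L_{ij}/2}-1)$. At most $k$ of the $J_{ij}$ are nonempty, so by convexity
\begin{equation}\label{chan}
\sum_{i<j}\int_{J_{ij}}\frac{dt}\ell\ge c\,k\big(e^{L'/2k}-1\big).
\end{equation}

There are at most $2m-2$ break points in $(d,R)$. They divide it into at most $3k$ free intervals. Among those that are wide and have $S/s\ge M_1$, select the two of greatest logarithmic length, or all of them if there are fewer than two. Let $L_0\ge0$ be the total logarithmic length selected.

An interval that is not wide, or has $S/s<M_1$, contributes at most $C$ to $L''$, by (\ref{inJ}). Therefore $L''\le\frac{3k}2L_0+Ck$, that is,
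\begin{equation}\label{L0}
e^{3L_0/4}\ge c\,e^{L''/2k}.
\end{equation}

Remove $(2s,S/2)$ from $[d,R]$ for each selected interval $(s,S)$. At most three intervals remain, each with ratio of endpoints at least $2$. Let $\mathcal R_l\ge c$ be the integrals of $1/\ell$ over them. Applying Lemmas \ref{res} and \ref{wide} alternately, we get
$$I(d)\le\frac{Ce^{-L_0}\omega(R)}{\prod_l\mathcal R_l}\le\frac{Ce^{-L_0}\omega(R)}{\sum_l\mathcal R_l}.$$
A wide interval meets no $J_{ij}$, since otherwise $D_i$ and $D_j$ would both cross it. So $\sum\mathcal R_l$ is at least the left side of (\ref{chan}). It is also at least $(L-L_0)/2\pi$. Thus
$$e^{L_0/4}\sum\mathcal R_l\ge c\Big(L_0+\sum\mathcal R_l\Big)\ge c\Big(L+k\big(e^{L'/2k}-1\big)\Big).$$
We have $L\ge k(1-e^{-L''/2k})$. Multiplying by (\ref{L0}), we find
$$e^{L_0}\sum\mathcal R_l\ge c\,k\big(e^{L/2k}-1\big)\ge c\min\{k,L\}\,e^{L/2k}.$$
With (\ref{gI}), this gives
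$$|\nabla u(x)|\le C\,\frac{e^{L(1-1/2k)}}{\min\{k,L\}}\,\omega(R).$$
The fraction increases with $L$ for $L\ge2$, and its logarithmic derivative is bounded for $L\ge\ln2$. Since $L\le|\ln\e|+C$, the theorem follows.
\end{pf}

\section{Optimality of the estimates}

In this section we prove Theorem \ref{T3}. Now $B_t=B(0,t)$, $\Omega=B_5$, $A=\mathrm{Id}$ and $\varphi=x_1$.

The upper bounds follow from Corollary \ref{C1} and Theorem \ref{T2}. For families with fewer than $m$ disks, note that the bound of Theorem \ref{T2} is comparable to $[\e k(\e^{-1/2k}-1)]^{-1}$, $k=m-1$, which increases with $k$. Since $\|\nabla u\|_{L^\infty}\ge1$ always, it remains to prove the lower bounds for small $\e$.

\subsection{A chain of disks}

Let $n=2$. We shall fix a small absolute constant $\theta$ and a large absolute constant $\Theta$. Put
$$k=\min\big\{m-1,\lfloor|\ln\e|/10\rfloor\big\},\qquad q=(\Theta\e/\theta)^{1/k},\qquad\rho_j=\theta q^{j-1}.$$
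For small $\e$ we have $\e^{1/k}\le q\le1/100$. Also $\rho_{k+1}=\Theta\e$.

Let $D_0=B_1$. Above it place disks $D_k,\dots,D_1$ of radii $\rho_k,\dots,\rho_1$, centered on the positive $x_2$-axis. The disk $D_k$ is at distance $\Theta\e$ from $D_0$, and for $1\le j<k$ the disk $D_j$ lies above $D_{j+1}$ at distance $\e$. By downward induction, $g_j=\dist(D_j,D_0)$ lies in $[\rho_{j+1},3\rho_{j+1}]$. In particular $D_j\subset B(e_2,3\rho_j)$, where $e_2=(0,1)$.

Let $v$ be the conjugate function of Section 3, defined in $\Omega$, with $v=0$ on $D_0$. Denote its value on $D_j$ by $v_j$. If $\phi$ is Lipschitz, compactly supported in $\Omega$ and constant on each disk, then
\begin{equation}\label{weak}
\int\nabla v\cdot\nabla\phi=\int\nabla u\wedge\nabla\phi=0 .
\end{equation}
Let $\chi_i$ be a standard cut-off equal to $1$ in $B(e_2,4\rho_i)$ and supported in $B(e_2,8\rho_i)$, and put
$$\psi_i=\chi_i\min\Big\{1,\ \frac{(x_2-1)^+}{g_i+x_1^2/(2\rho_i)}\Big\},\qquad1\le i\le k.$$
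Then $\psi_i=0$ on $D_0$, $\psi_i=1$ on $D_i$, and
\begin{equation}\label{psi}
\int|\nabla\psi_i|^2\le C+C\int_{\mathbb R}\frac{dx_1}{g_i+x_1^2/(2\rho_i)}\le Cq^{-1/2}.
\end{equation}

\emph{Step 1: $v\ge0$ in $B(e_2,\frac12)$.} With $D_0$ alone, the solution and its conjugate are
$$u^0=\tfrac{25}{26}\,x_1(1+|x|^{-2}),\qquad v^0=\tfrac{25}{26}\,x_2(1-|x|^{-2}).$$
Apply Lemma \ref{screen} with $V=B_5\setminus\overline{D_0}$, taking for $\Sigma$ a curved half annulus around $e_2$ with radii comparable to $\theta$. We get $\|\nabla(u-u^0)\|_{L^2(\tO)}\le C\theta$.

By local estimates for the Neumann problem, $|\nabla(v-v^0)|\le C\theta$ on the arc $\Gamma=\partial B(e_2,\frac12)\setminus D_0$. Both $v$ and $v^0$ vanish at the ends of $\Gamma$, and on $\Gamma$ the function $v^0$ is at least a constant times the distance to the ends. Fix $\theta<1/20$ so small that $v\ge v^0/2$ on $\Gamma$. The maximum principle gives the claim.

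\emph{Step 2: $\max_jv_j\ge c\sqrt q/k$.} Let $U=B(e_2,\frac12)\setminus\overline{D_0}$. Let $\phi$ equal $1$ on $D_1,\dots,D_k$, vanish outside $U$, and be harmonic in between. It is Lipschitz by the exterior ball condition. By (\ref{weak}) and Green's formula,
$$\int_\Gamma v|\nabla\phi|=\sum_{j=1}^kv_j\int_{\partial D_j}|\nabla\phi|\le\max_jv_j\int|\nabla\phi|^2\le Ckq^{-1/2}\max_jv_j .$$
In the last step we compared $\phi$ with $\max_i\psi_i$.

The disk $D_1$ contains the fixed disk $B((1+\theta)e_2,\theta/2)$. So $\phi$ dominates the capacitary potential of that disk in $U$, and the same holds for the inner normal derivatives on $\Gamma$. As $v\ge v^0/2$ on $\Gamma$, the left side above is at least $c$.

\emph{Step 3: $v_k\ge\frac12\max_jv_j$.} For $1\le j<k$, put $\psi=\max_{i>j}\psi_i$ and $w=(v_j-v)^+$. The support of $\psi$ misses $D_1,\dots,D_{j-1}$, and $w=0$ on $D_j$. So $\psi^2w$ is admissible in (\ref{weak}). By Step 1 and (\ref{psi}),
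$$\int\psi^2|\nabla w|^2\le4\int w^2|\nabla\psi|^2\le Cv_j^2(k-j)q^{-1/2}.$$
For $|x_1|\le\sqrt{\e\rho_{j+1}}$, the vertical segment from $D_{j+1}$ to $D_j$ has length at most $3\e$, and $\psi=1$ on it. Hence the left side is at least $c\,((v_j-v_{j+1})^+)^2\sqrt{\rho_{j+1}/\e}$. Since $\e/\rho_{j+1}=q^{k-j}/\Theta$, we obtain
$$v_{j+1}\ge\Big(1-C\Theta^{-1/4}(k-j)^{1/2}q^{(k-j-1)/4}\Big)v_j .$$
Fix $\Theta$ so large that the subtracted terms have sum at most $\frac12$. This proves the claim.

Since $\dist(D_k,D_0)=\Theta\e$, Steps 2 and 3 give
$$\|\nabla u\|_{L^\infty}=\|\nabla v\|_{L^\infty}\ge\frac{v_k}{\Theta\e}\ge\frac ck\,\e^{-1+\frac1{2k}} .$$
We have $k\le\min\{m,|\ln\e|\}$, and either $k=m-1$ or $\e^{1/2k}\ge c$. This proves (\ref{sharp2}).

\subsection{Walls of balls}

Let $n\ge3$. All families below are symmetric in $x_1$, so $u$ is odd in $x_1$ and nonnegative for $x_1>0$. We put walls of balls near $\{x_1=0\}$ in order to carry the potential difference between the two sides down to a small scale.

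For $j\in\mathbb Z$ let $W_j=\{2^j<|x|<2^{j+1},\ |x_1|<|x|/2\}$. For $j\ge0$, Lemma \ref{pack} provides a symmetric family of balls in $W_j$ that leaves uncovered at most the fraction $\eta_j=Ce^{-c\sqrt j}$ of its volume. For $j<0$ put $\eta_j=1$. If $T=2^ps$ with an integer $p\ge1$, the \emph{wall} $\mathcal W(s,T)$ is the union of these families for $0\le j<p$, dilated by $s$. Its balls have mutual distances at least $s/4$.

If the shell $\{T<|x|<4T\}\subset\Omega$ meets no ball, the boundary Harnack principle gives
\begin{equation}\label{bh}
c\,u(2Te_1)\,\frac{x_1}T\le u(x)\le C\,u(2Te_1)\,\frac{x_1}T\qquad\text{for }|x|=2T,\ x_1>0 .
\end{equation}

\begin{lem}\label{wall}
Let $T=2^ps\le1$. Suppose that the balls meeting $\{s/4<|x|<4T\}$ are exactly those of $\mathcal W(s,T)$. Then $u(\frac s2e_1)\ge c_0\,u(2Te_1)$, where $c_0>0$ depends only on $n$ and not on $p$.
\end{lem}

\begin{pf}
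The cone $\mathcal C=\{x_1>|x|/2\}$ meets no ball in $\{s/4<|x|<4T\}$. Let $\bar u(t)$ be the mean of $u$ on $\mathcal C\cap\partial B_t$, and let $U=\sup_{\tO\cap B_{2T}}|u|$. By the maximum principle, (\ref{bh}) and the Harnack inequality in the cone, $\bar u(T)\ge c_1U$ for some $c_1=c_1(n)>0$.

For $s\le t\le T$, test the equation with
$$\phi=\min\{1,\,2x_1^+/|x|\}\,\big(\max\{|x|,t\}^{2-n}-T^{2-n}\big)^+ ,$$
which is in $H^1$ since $n\ge3$. The integral of $\nabla u\cdot\nabla\phi$ over $\mathcal C\cap\tO$ is a positive dimensional constant times $\bar u(t)-\bar u(T)$.

Outside $\mathcal C$, the gradient of $\phi$ vanishes except on the sets $sW_j$, $j<p$, where $|\nabla\phi|\le C|x|^{-1}\max\{|x|,t\}^{2-n}$. The Caccioppoli inequality gives $\int_{\tO\cap sW_j}|\nabla u|^2\le C(2^js)^{n-2}U^2$. By the Cauchy--Schwarz inequality,
$$|\bar u(t)-\bar u(T)|\le CU\sum_{j\in\mathbb Z}\sqrt{\eta_j}\,\min\{1,2^js/t\}^{n-2}.$$
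The sum tends to $0$ as $t/s\to\infty$, because $\sum_{j\ge0}\sqrt{\eta_j}<\infty$. So there is $C_3=C_3(n)\ge1$ such that $\bar u(C_3s)\ge c_1U/2$, provided $C_3s\le T$.

In that case, since $u\le U$, some point of $\mathcal C\cap\partial B_{C_3s}$ at distance at least $cs$ from $\partial\mathcal C$ has $u\ge c_1U/4$. The Harnack inequality in the cone then gives $u(\frac s2e_1)\ge cU$. If $C_3s>T$, the Harnack inequality gives the lemma directly.
\end{pf}

Fix integers $p\ge1$ and $J\ge0$. Put $T_l=2^{-l(p+2)}$, and assume $T_J\ge40\e$. Our family consists of the walls $\mathcal W(2^{-p}T_l,T_l)$, $0\le l<J$, and two balls of radius $\rho=2T_J/5$ centered at $\pm(\rho+\e/2)e_n$. These two lie in $B_{T_J}$, and all mutual distances are at least $\e$.

Comparison with $x_1(1-|x|^{-n})$ in $\{1<|x|<5,\ x_1>0\}$ gives $u(2e_1)\ge1$. Applying Lemma \ref{wall} to each wall, we get $u(2T_Je_1)\ge c_0^J$.

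Put $\delta=\e/\rho\le1/16$. Let $u^*$ be the solution in $B_5$ with boundary value $x_1$ for the two unit balls centered at $\pm(1+\delta/2)e_n$. By (\ref{bh}) with $T=T_J$ and the comparison principle,
$$u(\rho x)\ge c\,c_0^J\,u^*(x)\qquad\text{for }x_1>0,\ |x|<5,\text{ outside the two unit balls}.$$
Dong, Li and Yang \cite[Theorem 1.3]{DLY1} proved that, for $\delta<1/4$, the supremum of $|\nabla u^*|$ in $B_{2\sqrt\delta}$ is at least $c\,\delta^{(\alpha_n-1)/2}$. Apply (\ref{prod}) to $u^*$ with $t=c\sqrt\delta$. The sum there is empty, since $h_{12}r_{12}\ge\delta$. As $u^*$ is odd, we find a point $x^*\in B_{3\sqrt\delta}$ with $x_1^*>0$ and $u^*(x^*)\ge c\,\delta^{\alpha_n/2}$.

The point $\rho x^*$ is joined to the origin, where $u=0$, by a path in $\tO$ of length at most $6\rho\sqrt\delta$. Hence
\begin{equation}\label{low}
\|\nabla u\|_{L^\infty(\tO)}\ge c\,c_0^J\,T_J^{-\frac{1+\alpha_n}2}\,\e^{\frac{\alpha_n-1}2},
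\end{equation}
with $c$ independent of $p$ and $J$.

For (\ref{sharp4}), take $J=1$ and choose $p$ with $40\e\le T_1<80\e$.

For (\ref{sharp3}), fix $p=p(n)$ with $c_02^{(p+2)/2}\ge2$. The right side of (\ref{low}) is then at least $c\,2^J\e^{(\alpha_n-1)/2}$. Each wall has a number $N=N(n)$ of balls. Take the largest $J$ with $NJ+2\le m$ and $T_J\ge40\e$. Then $J\ge c\min\{m,|\ln\e|\}-C$. This completes the proof of Theorem \ref{T3}.\hfill$\square$

\section{Appendix}

{\large\bf An elementary packing lemma}

\begin{lem}\label{pack}
For each $j\ge0$, the set $W_j$ contains a finite, possibly empty, family of balls that is symmetric in $x_1$ and has the following properties. The balls are at distance at least $1/4$ from each other and from $\partial W_j$. The part of $W_j$ that they do not cover has volume at most $Ce^{-c\sqrt j}|W_j|$, where $C,c$ depend only on $n$.
\end{lem}

\begin{pf}
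We may assume $k=\lfloor\sqrt j\rfloor\ge1$. The cubes of generation $1$ are the closed dyadic cubes of side $2^{j-k}$ contained in $W_j$. In each cube of generation $l\le k$, place the concentric ball whose radius is a quarter of the side. If $l<k$, divide the cube into $2^{kn}$ equal subcubes. Those that miss the closed ball belong to generation $l+1$.

The construction is symmetric, and all sides are at least $2^{j-k^2}\ge1$. Each ball is at distance at least $1/4$ from the boundary of its cube, and that cube meets no other ball of the same or an earlier generation. This gives the bounds on the distances.

At each generation, the cubes discarded because they meet $\partial W_j$ or a sphere have total volume at most $C2^{-k}|W_j|$. Each ball fills a fixed fraction of its cube, so the cubes of generation $k$ have total volume at most $(1-c)^{k-1}|W_j|$. The uncovered fraction is therefore at most $Ck2^{-k}+(1-c)^{k-1}$.
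\end{pf}

\end{document}
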